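\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{paralist}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\calP}{\mathcal P}
\newcommand{\scrA}{\mathscr A}
\newcommand{\E}{\mathbf E}

\begin{document}

\title{A Marginal-Value Method for the Multi-choice Multi-best Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $(J,K)$-secretary problem, at most $J$ items are selected online from a randomly ordered sequence, and each selected item that is among the $K$ best earns one unit. Chan and Chen proved by continuous linear programming that an algorithm with $JK$ time thresholds is optimal for infinitely many items and asymptotically optimal for finitely many. They also expressed its payoff in terms of the thresholds.

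We give a short, self-contained proof of this theorem for all $J$ and $K$. Each threshold is the point where an increasing curve, the value of an item, crosses a non-increasing curve, the marginal value of a quota. One telescoping sum then bounds the payoff of every algorithm and evaluates the payoff of the threshold algorithm. The same proof removes a continuity assumption on the competing algorithms, and shows that the optimal payoff for $n$ items is within $O(1/n)$ of its limit.
\end{abstract}

\section{Introduction} \label{sec:intro}

The secretary problem asks how to pick the best of $n$ items that are shown in random order, when each must be accepted or rejected on the spot; Ferguson~\cite{Ferguson89} recounts its history. In the $(J,K)$-secretary problem, an algorithm may accept up to $J$ items, and its \emph{payoff} is the expected number of accepted items that are among the $K$ best. The case $K=1$ goes back to Gilbert and Mosteller~\cite{GM66}, and the case $J=1$ to Gusein-Zade~\cite{GZ66}. Buchbinder, Jain and Singh~\cite{BJS14} described the general problem, for each $n$, by a linear program.

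The work closest to ours is that of Chan and Chen~\cite{CC13}, who solved the general problem for large $n$ and in a model with infinitely many items. Their proof has three substantial parts. They first encode the piecewise continuous infinite algorithms as solutions of a continuous LP. They then compare this LP with the finite one by shifting, interpolating and rescaling solutions. Finally, they build an optimal dual solution interval by interval, through a nested induction on $j$ and $k$ with a four-part hypothesis. The later paper with Jiang~\cite{CCJ15} also rests on the continuous LP, and we know of no other proof for general $J$ and $K$. For $K=1$, Matsui and Ano~\cite{MA16} obtained the limiting thresholds and payoff by enumerating winning patterns, and Grau Ribas and S\'anchez Gal\'an~\cite{GS26} recently found the corrections of order $1/n$.

We return to dynamic programming, and the ingredients we use have a long history. For a single choice, Mucci~\cite{Mucci73} replaced the backward recursion by a differential equation, Gianini and Samuels~\cite{GS76} formulated the infinite model and solved it by such an equation, and Gianini~\cite{Gianini77} proved that it is the limit of the finite model. Our equation~\eqref{eq:ode} is the multi-choice form of theirs. Ordered marginal values are the basic structure of the sequential assignment problem of Derman, Lieberman and Ross~\cite{DLR72} and of its continuous-time version by Albright~\cite{Albright74}. The replacement of a rank-dependent reward by its conditional expectation is developed systematically by Goldenshluger, Malinovsky and Zeevi~\cite{GMZ20}. Faller and R\"uschendorf~\cite{FR11} use recursive differential equations and Poisson approximation for multiple stopping with a different payoff. None of these results is assumed below.

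\medskip
\noindent\textbf{Our Contribution and Results.} We arrange these ideas so that the optimization never has to be carried out in the infinite model. Neither a linear program nor a Poisson limit is then needed. There are three steps.

\smallskip
\noindent(1) Two short couplings reduce the infinite model to the finite one. Both simply keep the $n$ best items of an infinite arrival sequence.

\smallskip
\noindent(2) We define the value functions first, by one scalar equation per quota, and read off the thresholds afterwards. A one-paragraph comparison lemma then yields the existence of the thresholds, their order and the payoff formula. This replaces the nested induction of~\cite[Lemma~5.3]{CC13}.

\smallskip
\noindent(3) We insert the same functions into a telescoping sum in the finite model. Up to $O(1/n)$, it is an inequality for every algorithm and an equality for the Threshold Algorithm. This replaces both LP duality and the comparison of the two LPs.

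\smallskip
The result is the main theorem of~\cite{CC13}. The terms in it are defined in Section~\ref{sec:pre}.

\begin{theorem}[Main Theorem] \label{th:main}
For all $J,K\ge1$, the procedure of Section~\ref{sec:explicit} finds thresholds $(\tau_{j,k})_{j\in[J],k\in[K]}$ for which the $(J,K)$-Threshold Algorithm has the following properties.
\begin{compactitem}
\item[(a)] In the infinite model it belongs to the class $\scrA$, it is optimal among all algorithms, and its payoff is
\[
\calP^* = J-\sum_{j=1}^J(1-\tau_{j,1})^K .
\]
\item[(b)] In the finite model with $n$ items, the optimal payoff is $\calP_n^*=\calP^*+O(1/n)$. The payoff of the Threshold Algorithm, run with either the deterministic or the random clock, tends to $\calP^*$ as $n\to\infty$.
\end{compactitem}
\end{theorem}

This is slightly stronger than the original, where optimality is proved within $\scrA$ and the error bound is $O(n^{-1/3})$. The proof is completed in Section~\ref{sec:opt}. Beyond elementary calculus and probability, it uses only the strong law of large numbers, bounded convergence and the Picard--Lindel\"of theorem.

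\section{Preliminaries} \label{sec:pre}

Write $[m]:=\{1,\ldots,m\}$ and $z^+:=\max\{z,0\}$. Constants in $O(\cdot)$ depend only on $J$ and $K$. Items are named by their ranks, rank $1$ being the best. An item has \emph{relative rank} $k$, or is a \emph{$k$-potential}, if exactly $k-1$ better items arrive before it. An algorithm pays for its selections with quotas $Q_J,Q_{J-1},\ldots,Q_1$, in this order, so $Q_j$ is next when $j$ quotas are unused. Its \emph{outcome} is the number of selected items of rank at most $K$, and its payoff $P(\cdot)$ is the expected outcome.

\medskip
\noindent\textbf{Finite Model.} Here $n\ge K$ items arrive in uniformly random order. Let $R_i$ be the relative rank of the $i$-th arrival. The decision on this arrival may depend only on $R_1,\ldots,R_i$. Arrival orders correspond bijectively to vectors $(R_1,\ldots,R_n)\in[1]\times\cdots\times[n]$, which gives the classical fact that the $R_i$ are independent and $R_i$ is uniform on $[i]$. We denote the optimal payoff by $\calP_n^*$. A randomized algorithm is a mixture of deterministic ones, so randomization does not increase $\calP^*_n$.

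\medskip
\noindent\textbf{Infinite Model.} Each item $r=1,2,\ldots$ arrives at a time $\rho(r)$, and these times are independent and uniform on $[0,1]$. The decision on an item may depend on the arrival times and the relative order of the items that have arrived so far. We require only that the outcome be measurable, so that the payoff is defined.

\medskip
\noindent\textbf{$(J,K)$-Threshold Algorithm.} The algorithm $\T$ is specified by numbers $\tau_{j,k}\in(0,1]$, for $j\in[J]$ and $k\in[K]$, that satisfy
\begin{equation} \label{eq:order}
\tau_{j+1,k}\le\tau_{j,k}\le\tau_{j,k+1}
\end{equation}
whenever the indices are in range. It follows one rule.
\begin{quote}
When $j\ge1$ quotas are unused, select a $k$-potential arriving at time $x$ if and only if $k\le K$ and $x\ge\tau_{j,k}$.
\end{quote}
In~\cite{CC13}, quota $Q_j$ is released at time $\tau_{j,1}$, and may take a $k$-potential once some $\tau_{j',k'}$ with $j'\le j$ and $k'\ge k$ has passed. By~\eqref{eq:order}, this is the same rule.

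In the finite model the rule needs a clock. With the \emph{deterministic clock}, the $i$-th arrival is given time $i/n$; we call this algorithm $\T_n$. With the \emph{random clock}, used in~\cite{Bruss84,CC13}, it is given the $i$-th smallest of $n$ independent uniform times; we call this algorithm $\widetilde\T_n$.

\begin{fact}[Only Finitely Many Items Matter] \label{fact:finite}
Let $\epsilon:=\tau_{J,1}/2$. In the infinite model, with probability $1$ there is an $m$ such that every item of rank greater than $m$ arrives before time $\epsilon$ or has relative rank greater than $K$.
\end{fact}

Indeed, almost surely some $K$ items arrive before $\epsilon$, and we take $m$ to be the largest of their ranks. So $\T$ rejects all items outside $[m]$, and is well defined.

\medskip
\noindent\textbf{Piecewise Continuous.} Let $p_{j|k}(x)$ be the probability that an infinite algorithm uses $Q_j$ at time $x$, given that a $k$-potential arrives at $x$. The class $\scrA$ of~\cite{CC13} consists of the algorithms for which all the $p_{j|k}$ are piecewise continuous. The next proposition is needed only to match the original statement.

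\begin{proposition}[Membership in $\scrA$] \label{prop:class}
The algorithm $\T$ is piecewise continuous.
\end{proposition}

\begin{proof}
Let $\pi_j(x)$ be the probability that exactly $j$ quotas are unused just before time $x$. For fixed $x$, almost surely none of the at most $J$ selections occurs at $x$, so the number of unused quotas is constant near $x$. By bounded convergence, $\pi_j$ is continuous.

Now condition on an item arriving at $x>0$ and on the (infinite) set of items that arrive earlier. This fixes the relative rank of the item. The arrival times of the earlier items, listed from best to worst, are independent and uniform on $[0,x)$, just as they are without the conditioning. This list determines the number of unused quotas. Hence $p_{j|k}(x)$ equals $\pi_j(x)$ for $x\ge\tau_{j,k}$, and $0$ otherwise.
\end{proof}

\noindent\textbf{Main Approach.} Section~\ref{sec:models} shows that every infinite algorithm has payoff at most $\calP_n^*$, and that $P(\T_n)\to P(\T)$. It then suffices to find thresholds for which $\calP_n^*$ and $P(\T_n)$ have the same limit. We construct them in Section~\ref{sec:thresholds} and compute both limits in Section~\ref{sec:opt}.

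\section{The Connection between the Two Models} \label{sec:models}

The $n$ best items of the infinite model arrive in uniformly random order, so they form an instance of the finite model. Deleting the other items does not change their relative ranks.

\begin{proposition}[Infinite Payoff At Most Finite Optimum] \label{prop:upper}
For every infinite algorithm $\A$ and every $n\ge K$, we have $P(\A)\le\calP_n^*$.
\end{proposition}

\begin{proof}
Condition on the unordered set $\{\rho(1),\ldots,\rho(n)\}$, on all $\rho(r)$ with $r>n$, and on any random choices of $\A$. The arrival order of the $n$ best items is still uniform. When the $i$-th of them arrives, everything $\A$ has observed is determined by the relative order of the first $i$ of them, because all other items are worse and have fixed times and ranks. Thus the decisions of $\A$ on the $n$ best items form an algorithm for the finite model, with the same outcome. The conditional payoff is therefore at most $\calP_n^*$, and we take expectations.
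\end{proof}

\begin{proposition}[Convergence for Threshold Algorithms] \label{prop:limit}
For any thresholds satisfying~\eqref{eq:order}, both $P(\T_n)$ and $P(\widetilde\T_n)$ tend to $P(\T)$.
\end{proposition}

\begin{proof}
Run $\T_n$ on the $n$ best items. It gives item $r$ the time $F_n(\rho(r))$, where $F_n(x):=\frac1n|\{s\in[n]:\rho(s)\le x\}|$. Take $\epsilon$ and $m$ from Fact~\ref{fact:finite}. Almost surely no item arrives exactly at a threshold and, by the strong law of large numbers, $F_n(\epsilon)\to\epsilon$ and $F_n(\rho(r))\to\rho(r)$ for every $r$.

Hence two things hold for all large $n$. First, $F_n(\epsilon)<\tau_{J,1}$, so $\T_n$, like $\T$, rejects every item outside $[m]$. Second, for each $r\in[m]$, the times $F_n(\rho(r))$ and $\rho(r)$ lie on the same side of every threshold. So $\T_n$ and $\T$ select the same items, and bounded convergence gives $P(\T_n)\to P(\T)$. For $\widetilde\T_n$, use the same argument with $F_n$ replaced by the identity.
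\end{proof}

\section{A Marginal-Value Method for Finding Thresholds} \label{sec:thresholds}

\noindent\textbf{Value of an Item.} For $k\ge1$ and $x\in[0,1]$, let
\[
g_k(x):=\Pr(\mathrm{Bin}(K,x)\ge k)
\]
be the probability that at least $k$ of $K$ independent uniform points of $[0,1]$ fall in $[0,x]$. For $k\in[K]$, this is a polynomial that increases strictly from $0$ to $1$. Moreover, $g_k\ge g_{k+1}$, $g_1(x)=1-(1-x)^K$, and $g_k\equiv0$ for $k>K$.

\medskip
\noindent\textbf{Value of a Quota.} For $x\in(0,1]$ and real $d$, put
\[
H(x,d):=\frac1x\sum_{k=1}^K\bigl(g_k(x)-d\bigr)^+ ,
\]
which is non-increasing in $d$. Let $V_0\equiv0$, and define $V_1,V_2,\ldots$ on $(0,1]$ successively by
\begin{equation} \label{eq:ode}
V_j'(x)=-H\bigl(x,\,V_j(x)-V_{j-1}(x)\bigr),\qquad V_j(1)=0 .
\end{equation}
The Picard--Lindel\"of theorem states that if $f(x,v)$ is continuous on $[a,1]\times\mathbb R$ and Lipschitz in $v$ uniformly in $x$, then $v'=f(x,v)$, $v(1)=0$ has a unique $C^1$ solution on $[a,1]$. It applies here for every $a>0$, with Lipschitz constant $K/a$.

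Informally, $g_k(x)$ is what a $k$-potential at time $x$ is worth, and $V_j(x)$ is what can be earned after time $x$ with $j$ quotas. The proofs use only the definitions.

Define the \emph{marginal values} $D_j:=V_j-V_{j-1}$ for $j\ge1$, and set $D_0\equiv1$. Since $H(x,1)=0$, we have $V_j'(x)=-H(x,D_j(x))$ for $j=0$ as well. Hence, for $j\ge1$,
\begin{equation} \label{eq:marginal}
D_j'(x)=H(x,D_{j-1}(x))-H(x,D_j(x)),\qquad D_j(1)=0 .
\end{equation}

\begin{lemma}[Monotone Marginal Values] \label{lemma:mono}
For every $j\ge1$, we have $D_j\le D_{j-1}$, and $D_j$ is non-increasing, non-negative and not identically zero.
\end{lemma}

\begin{proof}
The function $D_0$ has the last three properties; assume that $D_{j-1}$ has them. Suppose $D_j(a)>D_{j-1}(a)$ for some $a$. As $D_j(1)=0\le D_{j-1}(1)$, there is a first point $b\in(a,1]$ where the two functions agree. On $[a,b]$ we have $D_j\ge D_{j-1}$, so $D_j'\ge0$ there by~\eqref{eq:marginal}. This gives the contradiction
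\[
D_j(a)\le D_j(b)=D_{j-1}(b)\le D_{j-1}(a).
\]
Hence $D_j\le D_{j-1}$ everywhere. Now~\eqref{eq:marginal} gives $D_j'\le0$, and so $D_j\ge D_j(1)=0$. Finally, $D_j\equiv0$ would force $H(x,D_{j-1}(x))=H(x,0)$ for all $x$, which fails wherever $D_{j-1}(x)>0$.
\end{proof}

\noindent\textbf{Thresholds.} Let $j\in[J]$ and $k\in[K]$. By Lemma~\ref{lemma:mono}, the continuous function $g_k-D_j$ is strictly increasing, is negative near $0$, and equals $1$ at $1$. We define $\tau_{j,k}\in(0,1)$ to be its unique zero, so that
\begin{equation} \label{eq:cross}
g_k(x)\ge D_j(x)\quad\Longleftrightarrow\quad x\ge\tau_{j,k}.
\end{equation}
The order~\eqref{eq:order} follows from $g_k-D_{j+1}\ge g_k-D_j\ge g_{k+1}-D_j$.

\medskip
\noindent\textbf{Objective Value.} On $(0,\tau_{j,1}]$, all terms of $H(x,D_j(x))$ and of $H(x,D_{j-1}(x))$ vanish. So $V_j$ and $D_j$ are constant there, and we extend them to $x=0$ by continuity. In particular, $D_j(0)=D_j(\tau_{j,1})=g_1(\tau_{j,1})$. Summing over $j$ gives
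\begin{equation} \label{eq:value}
V_J(0)=\sum_{j=1}^J g_1(\tau_{j,1})=J-\sum_{j=1}^J(1-\tau_{j,1})^K .
\end{equation}
Note also that $V_j'$ is Lipschitz on $[0,1]$. It is zero on $[0,\tau_{j,1}]$, and on $[\tau_{j,1},1]$ the function $-V_j'$ is a sum of positive parts of the $C^1$ functions $(g_k(x)-D_j(x))/x$.

\subsection{An Explicit Procedure} \label{sec:explicit}

Equations~\eqref{eq:ode} and~\eqref{eq:cross} already determine the thresholds. They can be computed with one integration and one root each. Put $\tau_{j,K+1}:=1$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
Start from $V_0\equiv0$. For $j=1,\ldots,J$, set $V_j(1):=0$ and do the following.
\begin{compactitem}
\item[1.] For $k=K,K-1,\ldots,1$, let $b:=\tau_{j,k+1}$ and
\[
U(x):=x^k\left[\frac{V_j(b)}{b^k}+\int_x^b\frac{g_1(y)+\cdots+g_k(y)+kV_{j-1}(y)}{y^{k+1}}\,dy\right].
\]
Let $\tau_{j,k}$ be the largest root of $U-V_{j-1}=g_k$ in $(0,b]$, and set $V_j:=U$ on $[\tau_{j,k},b]$.
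\item[2.] Extend $V_j$ as a constant to $[0,\tau_{j,1}]$.
\end{compactitem}
\end{minipage}}
\end{center}

To see that this is correct, observe that on $[\tau_{j,k},\tau_{j,k+1}]$ equation~\eqref{eq:ode} is the linear equation $-xV_j'=g_1+\cdots+g_k+kV_{j-1}-kV_j$, whose solution is $U$. So $\tau_{j,k}$ is a root. There is no larger root in $(0,b]$, because $g_k>D_j$ to the right of $\tau_{j,k}$.

For example, take $(J,K)=(1,2)$, so that $g_1(x)=2x-x^2$ and $g_2(x)=x^2$. The first round gives $U(x)=2x(1-x)$ and $\tau_{1,2}=\frac23$. The second gives $U(x)=x^2+2x\ln\frac{2}{3x}$, so $\tau_{1,1}\approx0.346982$ solves $xe^{-x}=\frac{2}{3e}$. The value~\eqref{eq:value} is about $0.573567$, in agreement with~\cite{CC13}.

\section{Optimality for the General $(J,K)$-Case} \label{sec:opt}

From now on, $\T$ uses the thresholds of Section~\ref{sec:thresholds}.

\begin{proposition}[Payoff in the Finite Model] \label{prop:finite}
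Every algorithm for $n$ items has payoff at most $V_J(0)+O(1/n)$, and $P(\T_n)=V_J(0)+O(1/n)$.
\end{proposition}

\begin{proof}
We may assume that $n\ge K/\tau_{J,1}$ and that the algorithm $\A$ is deterministic. Put $x_i:=i/n$. Let $a_i\in\{0,1\}$ indicate that the $i$-th arrival is selected, and let $j_i:=J-a_1-\cdots-a_i$. Both are functions of $R_1,\ldots,R_i$.

\medskip
\noindent\textbf{(1) Rewriting the Payoff.} Let $N_i$ be the number of the $K$ best items among the first $i$ arrivals. The $i$-th arrival is one of the $K$ best exactly when $R_i\le N_i$. Now $N_i$ depends only on the set of the first $i$ arrivals, which is independent of their relative order. So, given $R_1,\ldots,R_i$ with $R_i=k$, this event has probability $\Pr(N_i\ge k)$.

The positions of the $K$ best items are distributed as $K$ independent uniform draws from $[n]$, conditioned to be distinct. Without the conditioning, the number of draws in $[i]$ is $\mathrm{Bin}(K,x_i)$, and the condition fails with probability at most $\binom K2/n$. Hence $|\Pr(N_i\ge k)-g_k(x_i)|\le\binom K2/n$ for all $k\ge1$. Since $\sum_i a_i\le J$, we obtain
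\begin{equation} \label{eq:payoff}
P(\A)=\sum_{i=1}^n\E\bigl[a_i\,g_{R_i}(x_i)\bigr]+O(1/n).
\end{equation}

\noindent\textbf{(2) One Arrival.} Condition on $R_1,\ldots,R_{i-1}$, which fixes $j:=j_{i-1}$. Then
\begin{equation} \label{eq:step}
\begin{aligned}
a_i\,g_{R_i}(x_i)+V_{j_i}(x_i)
&=V_j(x_i)+a_i\bigl(g_{R_i}(x_i)-D_j(x_i)\bigr)\\
&\le V_j(x_i)+\bigl(g_{R_i}(x_i)-D_j(x_i)\bigr)^+ .
\end{aligned}
\end{equation}
For $\T_n$ this is an equality. If $j\ge1$ and $R_i\le K$, that follows from~\eqref{eq:cross}. If $j=0$ or $R_i>K$, then $a_i=0$ and $g_{R_i}\le D_j$.

As $R_i$ is still uniform on $[i]$, the last line of~\eqref{eq:step} has conditional expectation
\[
V_j(x_i)+\frac1i\sum_{k=1}^{i}\bigl(g_k(x_i)-D_j(x_i)\bigr)^+
=V_j(x_i)-\frac1nV_j'(x_i)
=V_j(x_{i-1})+O(1/n^2).
\]
The first equality is $V_j'=-H(x,D_j)$. In it, the sum over $[i]$ equals the sum over $[K]$: terms with $k>K$ vanish, and if $i<K$ then $x_i<\tau_{J,1}$ and all terms vanish. The second equality holds because $V_j'$ is Lipschitz.

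\medskip
\noindent\textbf{(3) Telescoping.} Removing the conditioning, we have
\[
\E\bigl[a_i\,g_{R_i}(x_i)\bigr]\le\E\bigl[V_{j_{i-1}}(x_{i-1})\bigr]-\E\bigl[V_{j_i}(x_i)\bigr]+O(1/n^2),
\]
with equality for $\T_n$. Since $j_0=J$ and $V_j(1)=0$ for every $j$, the right-hand sides sum over $i\in[n]$ to $V_J(0)+O(1/n)$. Both claims now follow from~\eqref{eq:payoff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By~\eqref{eq:value}, the number $\calP^*$ in the theorem is $V_J(0)$. Proposition~\ref{prop:finite} shows that $\calP_n^*$ and $P(\T_n)$ are both $\calP^*+O(1/n)$. Proposition~\ref{prop:limit} then gives $P(\T)=\calP^*$ and $P(\widetilde\T_n)\to\calP^*$. By Proposition~\ref{prop:upper}, every infinite algorithm has payoff at most $\lim_n\calP_n^*=\calP^*$. Finally, $\T\in\scrA$ by Proposition~\ref{prop:class}.
\end{proof}

\begin{remark}
The two proofs are linked as follows. The functions $q_{j|k}(x):=(g_k(x)-D_j(x))^+/x$ satisfy $\int_x^1\sum_k q_{j|k}(y)\,dy=V_j(x)$, and therefore solve the complementary slackness equations of~\cite[Section~5]{CC13}, in which $\alpha_k(x)=g_k(x)/x$. Writing the positive part into~\eqref{eq:ode} makes their non-negativity and dual feasibility automatic. For finite $n$, a duality between secretary LPs and dynamic programming was pointed out by Adler and Truong~\cite{AT16}.
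\end{remark}

\end{document}
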